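\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DT}{\mathcal{D}_{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Complete families of $K3$ surfaces]
{Complete families of $K3$ surfaces with a non-symplectic automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

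\begin{abstract}
We prove that an automorphism of finite order of a non-isotrivial smooth
projective family of $K3$ surfaces over a complete curve acts on the $2$-forms
with order $1$, $2$, $3$ or $5$, and that these four orders occur.
Among the $42$ moduli spaces of $K3$ surfaces with a non-symplectic automorphism
of odd prime order, four contain a complete curve and the others are quasi-affine.
We also show that the quasi-affineness theorem of Ma and Yoshikawa for
involutions is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon \X\to B$ be a smooth projective family of complex $K3$ surfaces
over a smooth connected projective curve. We call it a \textit{complete family}.
It is \textit{isotrivial} if all its fibers are isomorphic.
Non-isotrivial complete families exist (\cite{B-K-P-SB}, \cite{D-M}).
On the other hand, Borcherds \cite{Bo96} proved that the moduli space of Enriques
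surfaces is quasi-affine, so a complete family with a free involution is always
isotrivial. Here and below, automorphisms of $\X$ are understood to act trivially on $B$.

This leads to the problem of deciding which automorphisms force isotriviality.
It has been studied mainly for non-symplectic involutions.
These have $75$ moduli spaces $\N_{r,a,\delta}$, where $r$ is the rank of the
invariant lattice, $2^a$ its discriminant, and $\delta$ its parity (\cite{Ni83}).
The following is known.
\begin{itemize}
\item $\N_{1,1,1}$ and $\N_{2,0,0}$ are quasi-affine (\cite{Bo95}, \cite{B-K-P-SB}).
\item Yoshikawa \cite{Yo13} extended Borcherds' theorem to all types with $r\geq10$.
\item Ma and Yoshikawa \cite{M-Y} extended it to $r\geq 7$, as a consequence of their
formula for the equivariant analytic torsion.
\end{itemize}
We consider automorphisms of arbitrary finite order.
Our main result determines their possible actions on the $2$-forms.

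\begin{theorem}\label{main}
Let $N$ be a natural number. There exists a non-isotrivial complete family of $K3$
surfaces with an automorphism of finite order which multiplies the holomorphic
$2$-forms of the fibers by a primitive $N$-th root of unity if and only if
\begin{equation*}
N = 1, \; 2, \; 3, \; 5.
\end{equation*}
\end{theorem}

For odd prime order we have a finer result.
By Artebani, Sarti and Taki \cite{A-S-T}, $K3$ surfaces with a non-symplectic
automorphism of odd prime order $p$ form $42$ moduli spaces $\M_{p,r,a}$,
where $r$ and $p^a$ are the rank and the discriminant of the invariant lattice.
Each of them is a Zariski open set of a ball quotient.

\begin{theorem}\label{thm:odd}
The moduli space $\M_{p,r,a}$ contains a complete curve when
\begin{equation*}
(p,r,a) = (3,2,2), \; (3,4,1), \; (3,4,3), \; (5,2,1).
\end{equation*}
In the other $38$ cases it is quasi-affine.
\end{theorem}

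For involutions, the bound $r\geq7$ of \cite{M-Y} cannot be lowered:
quasi-affineness fails for each of the four types with $r=6$, and for two more types.

\begin{theorem}\label{thm:involution}
The moduli space $\N_{r,a,\delta}$ contains a complete curve when $r=6$ and when
$(r,a,\delta)=(5,5,1)$, $(4,4,1)$.
\end{theorem}

Thus the existence of complete curves is now decided for $111$ of the $117$ types
of prime order. We have not been able to decide it for the involutions of type
$(2,2,0)$, $(2,2,1)$, $(3,1,1)$, $(3,3,1)$, $(4,2,1)$, $(5,3,1)$.
Theorem \ref{main} does not depend on these cases.

As in \cite{Bo96} and \cite{Yo13}, quasi-affineness is proved by finding a modular
form of nonzero weight which is invertible outside the discriminant.
We obtain it by restricting a Borcherds product to the ball.
The product is allowed to have zeros and poles along many Heegner divisors other than
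the discriminant, because these meet the ball only inside the discriminant
(Lemma \ref{lem:average}).
Composite orders are excluded by the Lefschetz--Riemann--Roch formula over $B$ and,
in one case, by a quasi-pullback of the Borcherds form $\Phi_{12}$.
The use of Riemann--Roch in this kind of problem goes back to Pappas' proof
\cite{Pa} of Borcherds' theorem.

The complete curves are constructed in \S \ref{sec:example}.
The projective models used there are known for general members
(see \cite{A-S}, \cite{A-S-T}, \cite{Ko}, \cite{A-K}, \cite{Ma15}).
What we observe is that they can be moved over a complete base
so that all new singular points lie off the fixed locus.
Such singular points do not change the type.


\section{Periods and Borcherds products}\label{sec:preliminaries}

This section collects the facts we need from \cite{Ni83}, \cite{A-S-T}, \cite{D-K}
and \cite{Bo98}.
For an even lattice $T$ we write $T^{\vee}$ for the dual lattice, $A_T=T^{\vee}/T$,
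and $Q(t)=(t,t)/2$. A \textit{root} is a vector of $T$ with $Q=-1$.
When $T$ has signature $(2,b)$, we denote by $\DT$ a component of
\begin{equation*}
\{ [\omega]\in \proj(T_{\C}) \; | \; (\omega,\omega)=0, \; (\omega,\bar{\omega})>0 \}.
\end{equation*}
The orthogonal complement of $\omega\in\DT$ in $T$ is negative-definite.

\subsection{Non-symplectic automorphisms}\label{ssec:period}

Let $\sigma$ be a non-symplectic automorphism of prime order $p$ of a $K3$ surface $X$.
Let $S\subset H^2(X,\Z)$ be the invariant lattice, $r$ its rank, and $T=S^{\perp}$.
Then $T$ has signature $(2,20-r)$ and rank $(p-1)m$ for some integer $m$.
We have $A_S\simeq A_T\simeq(\Z/p)^a$, and $\sigma$ acts trivially on this group.
The \textit{type} of $(X,\sigma)$ is $(p,r,a)$ for odd $p$, and $(r,a,\delta)$ for $p=2$.
We use the following facts (\S 4 of \cite{Ni83}, Theorem 0.1 of \cite{A-S-T}).
\begin{itemize}
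\item The number $g=(m-a)/2$ is a nonnegative integer. Apart from two types with
$(p,r)=(2,10)$, the fixed curves, if there are any, are one curve of genus $g$ and
some rational curves. There are fixed curves whenever $g\geq2$.
\item When $p=2$, there is no isolated fixed point, and the sum of $1-g(F)$ over
the fixed curves $F$ is $r-10$. We have $\delta=0$ if and only if the class of the
fixed locus is divisible by $2$.
\item When $p=3$, there are $n=r/2-1$ isolated fixed points, and the sum of $1-g(F)$
over the fixed curves is $n-3$.
\end{itemize}

Let $\BB\subset\DT$ be the set of lines on which $\sigma$ acts by the same eigenvalue
as on $H^{2,0}(X)$. This is a ball of dimension $m-1$ when $p$ is odd, and is $\DT$
itself when $p=2$. Let $\BB^{\circ}\subset\BB$ be the set of points orthogonal to no
root of $T$. The moduli space $\M$ of pairs of the given type is
$\Gamma\backslash\BB^{\circ}$, where $\Gamma$ is a finite-index subgroup of the
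centralizer of $\sigma$ in ${\rm O}(T)$ (\S 11 of \cite{D-K}, \S 9 of \cite{A-S-T}).

\begin{lemma}\label{lem:family}
The moduli space $\M$ contains a complete curve if and only if there is a
non-isotrivial complete family with an automorphism of the given type.
\end{lemma}

\begin{proof}
A non-isotrivial family has non-constant period map by the Torelli theorem.
For the converse, choose a primitive $h\in S$ with $Q(h)>0$ which is orthogonal to no
$s\in S^{\vee}$ with $-1\leq Q(s)<0$. This is possible because the hyperplanes
$s^{\perp}$ are locally finite in the positive cone.
Suppose that a root $s+t$ of $H^2(X,\Z)$, where $s\in S^{\vee}$ and $t\in T^{\vee}$,
is orthogonal to $h$ and to some $\omega\in\BB^{\circ}$.
Then $s$ and $t$ lie in negative-definite spaces, so $s=0$ by the choice of $h$.
Thus $t$ is a root of $T$, a contradiction.

Let $\Gamma'\subset\Gamma$ consist of the elements which extend to $H^2(X,\Z)$ by the
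identity on $S$ and whose extension is trivial modulo $3$.
By what we have shown, $\Gamma'\backslash\BB^{\circ}$ maps to the fine moduli space of
$K3$ surfaces with an ample class $h$ and a level $3$ structure.
On the pullback of the universal family, $\sigma$ defines a Hodge isometry which
fixes $h$ and commutes with the monodromy. It comes from an automorphism by the
Torelli theorem. Now restrict this family to the normalization of a curve lying over
the given complete curve.
\end{proof}

\subsection{Borcherds products}\label{ssec:Borcherds}

Let $T$ be an even lattice of signature $(2,b)$ with $b$ even.
The Weil representation $\rho_T$ of ${\rm SL}_2(\Z)$ on
$\C A_T=\bigoplus_{\mu}\C\e_{\mu}$ sends $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$
to the operators
\begin{equation*}
\e_{\mu}\mapsto e^{2\pi iQ(\mu)}\e_{\mu}, \qquad
\e_{\mu}\mapsto \frac{i^{-k}}{\sqrt{|A_T|}}\sum_{\nu}e^{-2\pi i(\mu,\nu)}\e_{\nu},
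\end{equation*}
where $k=1-b/2$. By an \textit{input form} for $T$ we mean a weakly holomorphic
modular form $f=\sum_{\mu,n}c_{\mu}(n)q^n\e_{\mu}$ of weight $k$ and type $\rho_T$
whose coefficients with $n\leq0$ are rational.

\begin{theorem}[Borcherds \cite{Bo98}, Theorem 13.3]\label{thm:Borcherds}
If the coefficients $c_{\mu}(n)$ with $n\leq0$ are even integers, there is a
meromorphic modular form $\Psi$ on $\DT$ of weight $c_0(0)/2$, for a finite-index
subgroup of ${\rm O}(T)$ and a unitary character, whose zeros and poles lie on the
divisors $t^{\perp}$ with $t\in T^{\vee}$, $Q(t)<0$ and $c_{t+T}(Q(t))\ne0$.
\end{theorem}

We use two sources of input forms. The first is induction (\cite{Bo00}, \cite{Sch}).
For a scalar-valued form $\varphi$ of weight $w$ we put
$\varphi^{\ast}(\tau)=(\tau/i)^{-w}\varphi(-1/\tau)$.
This operation is multiplicative, and
\begin{equation}\label{eqn:star}
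\eta^{\ast}=\eta, \qquad \eta(p\tau)^{\ast}=p^{-1/2}\eta(\tau/p), \qquad
\theta_K^{\ast}=|A_K|^{-1/2}\theta_{K^{\vee}},
\end{equation}
where $\theta_K=\sum_{v\in K}q^{Q(v)}$ for a positive-definite lattice $K$.
Assume $A_T\simeq(\Z/p)^a$ with $p$ odd. Then $\Gamma_0(p)$ acts on $\e_0$ by
$\chi_p^a$, where $\chi_p$ is the Legendre symbol.
Let $\varphi$ be a weakly holomorphic form of weight $k$ and character $\chi_p^a$ for
$\Gamma_0(p)$, and write $\varphi^{\ast}=\sum_n c^{\ast}(n)q^n$.
Summing $(\varphi|_k\gamma)\rho_T(\gamma)^{-1}\e_0$ over the $p+1$ cosets of
$\Gamma_0(p)$, we obtain the form
\begin{equation}\label{eqn:induction}
{\rm ind}(\varphi) = \varphi\,\e_0 +
p^{1-a/2}\sum_{\mu\in A_T}\sum_{n\in Q(\mu)+\Z}c^{\ast}(n)q^n\e_{\mu}
\end{equation}
of weight $k$ and type $\rho_T$.

The second source is quasi-pullback. Suppose that $T$ is a primitive sublattice of
the even unimodular lattice $II_{2,26}$, with orthogonal complement $K(-1)$.
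Then $\rho_T\simeq\rho_K$, and
\begin{equation}\label{eqn:quasi-pullback}
\Theta_K/\Delta = \Delta^{-1}\sum_{v\in K^{\vee}}q^{Q(v)}\e_{v+K},
\qquad \Delta=\eta^{24},
\end{equation}
is an input form for $T$. Its Borcherds product is the quasi-pullback of $\Phi_{12}$
(\cite{Bo95}, \cite{B-K-P-SB}; see Theorem 1.1 of \cite{Ma19} for the general formula).


\section{Isotriviality}\label{sec:isotrivial}

We prove the quasi-affineness in Theorem \ref{thm:odd} in \S \ref{ssec:prime}.
After some preparation in \S \ref{ssec:Lefschetz}, we prove the ``only if'' part of
Theorem \ref{main} in \S \ref{ssec:general}.

\subsection{The prime case}\label{ssec:prime}

For later use we begin in a more general setting.
Let $T$ be an even lattice of signature $(2,b)$ with an isometry $\sigma$ of order
$N\geq3$. Assume that all eigenvalues of $\sigma$ are primitive $N$-th roots of unity
and that $\sigma$ acts trivially on $A_T$.
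Let $\BB\subset\DT$ be a ball of eigenlines of $\sigma$, and define $\BB^{\circ}$ and
$\Gamma$ as in \S \ref{ssec:period}. We assume $\BB^{\circ}\ne\emptyset$.

\begin{lemma}\label{lem:average}
If $t\in T^{\vee}$ satisfies $-1+1/N<Q(t)<0$, then $t^{\perp}$ does not meet
$\BB^{\circ}$.
\end{lemma}

\begin{proof}
Let $\omega\in\BB$ be orthogonal to $t$. For $0<j<N$ the vector $t_j=t-\sigma^jt$ is
a nonzero element of $T$ orthogonal to $\omega$, so $Q(t_j)$ is a negative integer.
Since $\sum_{j=0}^{N-1}\sigma^jt=0$, we have
\begin{equation*}
\sum_{j=1}^{N-1}Q(t_j) = 2N\,Q(t) > -2(N-1).
\end{equation*}
Hence one of the $t_j$ is a root.
\end{proof}

We say that an input form is \textit{admissible} if $c_0(0)\ne0$ and all its terms,
except for a multiple of $q^{-1}\e_0$, have exponent larger than $-1+1/N$.

\begin{lemma}\label{lem:criterion}
If $T$ has an admissible input form, then $\Gamma\backslash\BB^{\circ}$ is quasi-affine.
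\end{lemma}

\begin{proof}
Let $\Psi$ be the Borcherds product of a suitable multiple of this form.
It has nonzero weight, and by Lemma \ref{lem:average} it has neither zeros nor poles
on $\BB^{\circ}$. A finite quotient of a quasi-affine variety is quasi-affine, so we
may replace $\Gamma$ by a torsion-free normal subgroup of finite index for which
$\Psi$ is modular.

Suppose $\dim\BB\geq2$, so that $b\geq4$. Then the character of $\Psi$ has finite order
by the Margulis normal subgroup theorem. By the Koecher principle, a power of $\Psi$
is a rational section of a nonzero power of the Hodge bundle on the orthogonal modular
variety. The map from $\Gamma\backslash\BB$ to that variety is algebraic (\cite{Borel}).
Thus the Hodge bundle, which is ample, is torsion on $\Gamma\backslash\BB^{\circ}$.
Hence the structure sheaf is ample, which means quasi-affineness.

If $\dim\BB=1$, the logarithm of the Petersson norm of $\Psi$ is a function on
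$\Gamma\backslash\BB^{\circ}$ whose Laplacian is a nonzero constant.
So this algebraic curve is not compact, and hence is affine.
The case $\dim\BB=0$ is trivial.
\end{proof}

\begin{proposition}\label{prop:quasi-affine}
The moduli space $\M_{p,r,a}$ is quasi-affine unless $(p,r,a)$ is one of the four
types in Theorem \ref{thm:odd}.
\end{proposition}

\begin{proof}
We may assume $m\geq2$. Since $r=22-(p-1)m$, $a\leq r$ and $a\equiv m$ mod $2$,
the types to be considered are the following:
\begin{enumerate}
\item $(3,2,0)$ and $(11,2,0)$;
\item $p=3$ and $m\leq8$; \ $p=5$ and $m\leq4$; \ $p=7$ and $m\leq3$;
\item $(11,2,2)$.
\end{enumerate}
We construct an admissible input form, with $N=p$, in each case.

(1) Here $T$ is unimodular, and we take $E_4/\Delta=q^{-1}+264+\cdots$.

(2) Let $O_p$ be a maximal order of the definite quaternion algebra of discriminant
$p$, with $Q$ the reduced norm. This is an even lattice of rank $4$, level $p$ and
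discriminant $p^2$. We put
\begin{equation*}
\varphi(\tau) = \theta_K(\tau)\,\eta(\tau)^{-\alpha}\eta(p\tau)^{-\beta},
\end{equation*}
with the following data. The root lattices are positive-definite and $|A_K|=p^{e}$.
\begin{equation*}
\begin{array}{c|c|c|c}
p & (\alpha,\beta) & K & e \\ \hline
3 & (6,6) & A_2^{\oplus (8-m)} & 8-m \\
5 & (14,2) & O_5\oplus A_4^{\oplus (4-m)} & 6-m \\
7 & (17,1) & O_7\oplus A_6^{\oplus (3-m)} & 5-m
\end{array}
\end{equation*}
In each row we have
\begin{equation*}
\alpha+p\beta=24, \qquad p\alpha+\beta=24(p-2), \qquad
e+\beta\equiv m\equiv a \ \ {\rm mod} \; 2.
\end{equation*}
Hence $\varphi=q^{-1}+\cdots$ is modular for $\Gamma_0(p)$ with character
$\chi_p^{e+\beta}=\chi_p^a$. Its weight is $2-(p-1)m/2=1-b/2$.
By Equation \eqref{eqn:star},
\begin{equation*}
\varphi^{\ast}(\tau) =
p^{(\beta-e)/2}\,\theta_{K^{\vee}}(\tau)\,\eta(\tau)^{-\alpha}\eta(\tau/p)^{-\beta}
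= O(q^{-1+2/p}).
\end{equation*}
The coefficients of ${\rm ind}(\varphi)$ are rational because $\beta-e-a$ is even.
All coefficients of $\varphi^{\ast}$ are nonnegative, and the constant term of
$\varphi$ is at least $\alpha$. So $c_0(0)>0$, and ${\rm ind}(\varphi)$ is admissible.

(3) Let $\theta=\sum_{x,y\in\Z}q^{x^2+xy+3y^2}$ and $\xi=\eta(\tau)^2\eta(11\tau)^2$.
We have
\begin{align*}
\theta^2 &= 1+4q+4q^2+8q^3+20q^4+16q^5+32q^6+16q^7\\
 &\qquad +36q^8+28q^9+40q^{10}+\cdots, \\
\xi &= q-2q^2-q^3+2q^4+q^5+2q^6-2q^7-2q^9-2q^{10}+q^{11}+\cdots.
\end{align*}
The product $G=\theta^2\xi=q+\cdots-11q^{11}+\cdots$ has weight $4$ for
$\Gamma_0(11)$, and $G^{\ast}(\tau)=11^{-2}G(\tau/11)$. We put
\begin{equation*}
H(\tau) = 11^4E_4(11\tau)-E_4(\tau)-240\cdot11^2\,G(\tau) = 14640-29280q+\cdots.
\end{equation*}
Then
\begin{equation*}
H^{\ast}(\tau) = E_4(\tau/11)-E_4(\tau)-240\,G(\tau/11) = O(q^{2/11}).
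\end{equation*}
Thus $\varphi=H/\Delta$ has weight $-8$, with $\varphi=O(q^{-1})$ and
$\varphi^{\ast}=O(q^{-9/11})$. The constant terms of $\varphi$ and $\varphi^{\ast}$
are $24\cdot14640-29280$ and $240(1332-1+11)$. Both are equal to $322080$.
Hence ${\rm ind}(\varphi)$ is admissible.
\end{proof}

\begin{remark}
The forms in (2) are analogues of those of Yoshikawa \cite{Yo13} for $p=2$.
Lowering $m$ by one multiplies $\varphi$ by $\theta_{A_{p-1}}$.
By \S 3.3 of \cite{Ma19}, this is the effect of quasi-pullback to the complement of
a direct summand $A_{p-1}(-1)$.
\end{remark}

\subsection{The Lefschetz formula in families}\label{ssec:Lefschetz}

Let $\pi\colon\X\to B$ be a complete family and $d=\deg\pi_{\ast}\omega_{\X/B}$.
Since the Hodge bundle is positive on the period domain, we have $d>0$ if and only if
$\pi$ is not isotrivial.
Let $\sigma$ be an automorphism of order $N\geq2$ which acts on
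$\pi_{\ast}\omega_{\X/B}$ by a primitive $N$-th root of unity $\zeta$.
We call such $\sigma$ \textit{purely non-symplectic}.
The fixed loci of the powers of $\sigma$ are smooth over $B$.
After a finite \'etale base change, their components have connected fibers.
So each component is either a section or a family of curves.

For a smooth family of curves $F\to B$ we write $g(F)$ for the genus and
$\kappa(F)=(\omega_{F/B})^2$. When $g(F)\geq2$, the bundle $\omega_{F/B}$ is nef by
Arakelov's theorem. When $g(F)\leq2$, the family is isotrivial and $\kappa(F)=0$.

We compute in the ring $H^{\rm even}(B,\C)=\C[\ep]/(\ep^2)$, where $\ep$ is the class
of a point. Put $u=\zeta(1+d\ep)$. For a section $P$ of isolated fixed points, put
\begin{equation*}
v_P=\lambda(1+x\ep), \qquad v_P'=\lambda'(1+y\ep),
\end{equation*}
where $\lambda,\lambda'$ are the eigenvalues of $\sigma$ on the conormal bundle of $P$
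and $x,y$ are the degrees of the eigenbundles. If $\lambda=\lambda'$, we take
$x=y=d/2$. In either case $x+y=d$ and $v_Pv_P'=u$.

\begin{lemma}\label{lem:Lefschetz}
With $P$ and $F$ running over the components of $\X^{\sigma}$, we have
\begin{equation}\label{eqn:Lefschetz}
\begin{split}
1+u^{-1} = {} & \sum_{P}\frac{1}{(1-v_P)(1-v_P')}
+ \frac{1+u}{(1-u)^2}\sum_F(1-g(F)) \\
& + \frac{1+10\zeta+\zeta^2}{12(1-\zeta)^3}\sum_F\kappa(F)\,\ep .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The left side is the equivariant Chern character of $R\pi_{\ast}\OO_{\X}$.
By the Lefschetz--Riemann--Roch theorem (\cite{Do}), it is the sum, over the
components of $\X^{\sigma}$, of the pushforward of the relative Todd class divided by
the equivariant Chern character of $\lambda_{-1}$ of the conormal bundle.
For $P$ this is the first term. For $F$, with $c=c_1(\omega_{F/B})$, it is the
pushforward of
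\begin{equation*}
\frac{c}{(e^{c}-1)(1-ue^{-c})} =
\frac{1}{1-u}-\frac{1+u}{2(1-u)^2}\,c+\frac{1+10u+u^2}{12(1-u)^3}\,c^2. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:kappa}
The sum $\kappa=\sum_F\kappa(F)$ is equal to $3(6-r)d$ when $N=2$, and to $2(4-r)d$
when $N=3$.
\end{lemma}

The case $N=2$ also follows from the weight of Yoshikawa's automorphic form
(\cite{Yo04}, \cite{M-Y}).

\begin{proof}
We compare the coefficients of $\ep$ in Equation \eqref{eqn:Lefschetz}.
When $N=2$, we get $d=-(r-10)d/4-\kappa/12$.
When $N=3$, we have $\lambda=\lambda'=\zeta^2$ at each of the $n=r/2-1$ sections.
After multiplication by $(1-\zeta)^3$ we get
\begin{equation*}
3(1-\zeta)d = n(1+\zeta)d+(n-3)(2\zeta-1)d+3\zeta\kappa/4,
\end{equation*}
that is, $\kappa=4(1-n)d$.
\end{proof}

Combining this with Proposition \ref{prop:quasi-affine} and the description of the
fixed loci in \S \ref{ssec:period}, we obtain the following.

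\begin{corollary}\label{cor:prime}
Suppose that a non-isotrivial complete family has a non-symplectic automorphism of
prime order $p$. Then $p\leq5$. The fixed curves are one family $C_p$ of genus at
least $2$ and possibly some families of rational curves. Moreover,
\begin{itemize}
\item if $p=2$, then $r\leq6$, $g(C_2)\geq5$ and $\kappa(C_2)\leq15d$;
\item if $p=3$, then $r\leq4$, $g(C_3)\in\{3,4\}$ and $\kappa(C_3)=2(4-r)d\leq4d$;
\item if $p=5$, then $g(C_5)=2$ and $\kappa(C_5)=0$.
\end{itemize}
\end{corollary}

We will play these upper bounds against the following lower bound.

\begin{lemma}\label{lem:psi}
Let $C\to B$ be a smooth family of curves of genus at least $2$ with an automorphism
of prime order $\ell$ whose fixed locus consists of sections $P_1,\dots,P_n$.
Then the numbers $x_j=\omega_{C/B}\cdot P_j$ are nonnegative, and
$\kappa(C)\geq(\ell^2-1)\sum_jx_j$.
\end{lemma}

\begin{proof}
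We have $x_j\geq0$ by nefness. The quotient $C'$ is a smooth family of curves, and
$\omega_{C'/B}$ pulls back to $\omega_{C/B}-(\ell-1)\sum_jP_j$.
The $P_j$ are disjoint with $P_j^2=-x_j$. Taking squares, we obtain
$\kappa(C)-(\ell^2-1)\sum_jx_j=\ell\,\kappa(C')\geq0$.
\end{proof}

\subsection{The general case}\label{ssec:general}

\begin{proposition}\label{prop:composite}
A complete family with a purely non-symplectic automorphism $\sigma$ of order
$N=4$, $6$, $9$, $10$, $15$ or $25$ is isotrivial.
\end{proposition}

\begin{proof}
We assume $d>0$ and derive a contradiction in each case.

\smallskip
\textit{The case $N=25$.}
The $25$-th cyclotomic polynomial has degree $20$, so the $\zeta$-eigenspace in $H^2$
is a line. Hence the period is constant.

\smallskip
\textit{The cases $N=6, 10, 15$.}
Write $N=p\ell$ with primes $p<\ell$. Let $C_p$ and $C_{\ell}$ be the families given
by Corollary \ref{cor:prime} for $\sigma^{\ell}$ and $\sigma^p$.
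They are distinct because their genera differ. Therefore $\sigma$ acts on $C_p$ with
order $\ell$, and on $C_{\ell}$ with order $p$.
A point of $C_p\cap C_{\ell}$ is fixed by $\sigma$, and in coordinates of the fiber
linearizing $\sigma$ the two curves are the two axes.
So $C_p\cap C_{\ell}$ consists of $n$ sections, where $n$ is the intersection number
in a fiber. On each of them, the degrees of $\omega_{C_p/B}$ and
$\omega_{C_{\ell}/B}$ add up to $d$. By Lemma \ref{lem:psi},
\begin{equation*}
nd \leq \frac{\kappa(C_p)}{\ell^2-1}+\frac{\kappa(C_{\ell})}{p^2-1}.
\end{equation*}
By Corollary \ref{cor:prime}, this gives $n\leq 15/8+4/3<4$ for $N=6$, and $n<1$ for
$N=10,15$. On the other hand, the Hodge index theorem on a fiber gives
\begin{equation*}
n^2\geq(2g(C_p)-2)(2g(C_{\ell})-2).
\end{equation*}
The right side is positive, and is at least $32$ when $N=6$. This is a contradiction.

\smallskip
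\textit{The case $N=4$.}
We may assume $\zeta=i$. We apply Corollary \ref{cor:prime} to $\sigma^2$.
An isolated fixed point of $\sigma$ lies on a fixed curve of $\sigma^2$.
It has eigenvalue $\lambda=-1$ along that curve, and $\lambda'=-i$. Hence
\begin{equation*}
(1-v_P)(1-v_P')=2(1+u)+(1-i)x_P\,\ep,
\end{equation*}
where $x_P$ is the degree of the $(-1)$-eigenbundle.
Let $n$ be the number of these sections and $\gamma=\sum_F(1-g(F))$, the sum over the
fixed curves of $\sigma$. Multiplying Equation \eqref{eqn:Lefschetz} by $u/(1+u)$,
we obtain
\begin{equation}\label{eqn:order 4}
1 = \frac{n}{4}(1-id\ep)+\frac{i\ep}{8}\sum_Px_P-\frac{\gamma}{2}(1+id\ep)
+{\rm const}\cdot\sum_F\kappa(F)\,\ep.
\end{equation}
The constant term shows $n=2\gamma+4$. If $\sigma$ were trivial on $C_2$, we would
have $\gamma\leq r-10\leq-4$ and so $n<0$. Thus $\sigma$ acts on $C_2$ as an
involution. All $F$ are then rational, so $\gamma\geq0$ and $\kappa(F)=0$.
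The coefficient of $\ep$ in Equation \eqref{eqn:order 4} now gives
\begin{equation*}
\sum_Px_P=(2n+4\gamma)d\geq8d.
\end{equation*}
The sections $P$ not contained in $C_2$ come in pairs of disjoint sections of ruled
surfaces. The two self-intersection numbers in such a pair add up to zero, so these
sections do not contribute to the sum.
Hence $\sum_Px_P\leq\kappa(C_2)/3\leq5d$ by Lemma \ref{lem:psi}, a contradiction.

\smallskip
\textit{The case $N=9$.}
Let $S,T,r,a$ be the data of $\sigma^3$. The eigenvalues of $\sigma$ on $T$ are
primitive ninth roots of unity, so $22-r$ is divisible by $6$.
Hence $r=4$ and $a\in\{1,3\}$.

Suppose first that $\sigma$ acts trivially on $A_T$. By Corollary 1.12.3 of
\cite{Ni80}, $T$ embeds primitively in $II_{2,26}$. The complement $K(-1)$ is
$3$-elementary, so $Q\geq1/3$ on $K^{\vee}-\{0\}$. Thus the form
\eqref{eqn:quasi-pullback} is $q^{-1}\e_0+O(q^{-2/3})$, and $c_0(0)\geq24$.
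It is admissible for $N=9$. By Lemma \ref{lem:criterion} the period map is constant.

Suppose next that $\sigma$ acts nontrivially on $A_T\simeq A_S$. Then $a=3$, and
$\sigma$ acts on $S$ with order $3$. Since it fixes an ample class, its trace on $S$
is $1$. Its trace on $T$ is $0$, so its fixed locus in a fiber has Euler number $3$.
The fixed locus of $\sigma^3$ consists of the genus $3$ family $C_3$ and one section
$P$. Therefore the fixed locus of $\sigma$ consists of $P$ and two sections of $C_3$.
An automorphism of order $3$ of a curve with exactly two fixed points has mutually
inverse eigenvalues $\rho,\rho^{-1}$ there.
Since $\kappa(C_3)=0$, Lemma \ref{lem:psi} shows that $\omega_{C_3/B}$ has degree $0$
on both sections. So their contribution to Equation \eqref{eqn:Lefschetz} is
\begin{equation*}
\frac{1}{(1-\rho)(1-\rho^{-1}u)}+\frac{1}{(1-\rho^{-1})(1-\rho u)}
=\frac{1+u}{1+u+u^2}.
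\end{equation*}
It follows that
\begin{equation}\label{eqn:order 9}
(1-v_P)(1-v_P')=\frac{u(1-u^3)}{1-u^4}.
\end{equation}
As $\sigma^3$ acts at $P$ by the scalar $\zeta^6$, the eigenvalues of $\sigma$ at $P$
are $(\zeta^2,\zeta^8)$ or $(\zeta^5,\zeta^5)$.
Put $c_j=(1+\zeta^j)/(1-\zeta^j)$, so that $c_{-j}=-c_j$ and $c_1+c_4+c_7=3c_3$.
The logarithmic derivative of Equation \eqref{eqn:order 9} with respect to $\ep$ shows
that
\begin{equation*}
(3c_3-4c_4)d=(c_1-3c_4+c_7)d
\end{equation*}
is equal to $-xc_7-yc_1$ in the first case, and to $-dc_4$ in the second.
Either is a nontrivial $\Q$-linear relation among $c_1,c_4,c_7$.
These numbers are permuted cyclically by ${\rm Gal}(\Q(\zeta)/\Q(\zeta^3))$, so their
relations form an ideal of $\Q[\Z/3]$. If this ideal is nonzero, the three numbers are
equal or have sum zero. Neither is the case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
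Let $\sigma$ be an automorphism of finite order of a non-isotrivial complete family,
acting on the $2$-forms with order $N$. The group $\langle\sigma^N\rangle$ is
symplectic, so the quotient of $\X$ by it has only locally trivial families of rational
double points. Resolving them by successive blow-ups, we obtain a complete family with
the same $d$, on which $\sigma$ is purely non-symplectic of order $N$.
If $N\notin\{1,2,3,5\}$, then $N$ is divisible by a prime $p\geq7$ or by one of
$4,6,9,10,15,25$. A power of $\sigma$ then contradicts Corollary \ref{cor:prime} or
Proposition \ref{prop:composite}.

The existence for $N=2,3,5$ follows from Lemma \ref{lem:family} and the examples in
\S \ref{sec:example}. For $N=1$ we take any of these families with the identity.
\end{proof}


\section{Examples}\label{sec:example}

It remains to construct the complete curves in Theorems \ref{thm:odd} and
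\ref{thm:involution}. We use $K3$ surfaces with rational double points and the
following criterion. Since the period map is defined pointwise, it suffices to have
the family locally over $B$, with fibers well-defined up to isomorphism.

\begin{lemma}\label{lem:resolution}
Let $\bar{\X}\to B$ be a flat projective family of $K3$ surfaces with rational double
points over a smooth connected curve, with a non-symplectic automorphism $\sigma$ of
prime order. Assume that $(\bar{\X},\sigma)$ is analytically a product near every
singular point of a fiber which is fixed by $\sigma$.
Then the minimal resolutions of the fibers all have the same type, and their periods
define a holomorphic map from $B$ to the moduli space of this type.
The map is non-constant if the number of exceptional curves, or the isomorphism class
of the fixed locus, is not constant.
\end{lemma}

\begin{proof}
We work over a small disc around a given point of $B$. After a finite base change,
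there is a simultaneous minimal resolution near each singular point of the central
fiber (\cite{Bri}). We choose one at one point of each free orbit of $\sigma$, and
transport it to the other points of the orbit by $\sigma$. At the fixed singular points
we take the product resolution. This gives a smooth proper family on which $\sigma$
acts biregularly, and proves the first two assertions.

If the period is constant, the pairs are all isomorphic. Moreover the Picard lattice is
constant in the above local family, and so is the set of its roots orthogonal to the
pullback of an ample class. The rank of this root system is the number of exceptional
curves.
\end{proof}

\subsection{Constant fixed curves}

In the following examples the base is $\proj^1$, and the number of singular points of
the fibers jumps. So Lemma \ref{lem:resolution} produces a complete curve once we check
the singularities.

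\begin{example}[types $(5,2,1)$ and $(3,4,1)$]\label{ex1}
Fix a binary form $f$ without multiple factors, and let a linear form $l$ vary in
$\proj^1$. Consider the surfaces
\begin{equation*}
w^2=f(x,y)+l(x,y)z^p, \qquad \sigma\colon z\mapsto e^{2\pi i/p}z,
\end{equation*}
in $\proj(1,1,1,3)$ with $(p,\deg f)=(5,6)$, and in $\proj(1,1,3,5)$ with
$(p,\deg f)=(3,10)$. They are quasi-smooth unless $l$ divides $f$.
In that case the equation is $w^2=l\cdot(f/l+z^p)$, and there appear $p$ nodes forming
a free orbit. When $p=3$, every member also has an $A_2$-point at $(0:0:1:0)$.
In the orbifold chart $z=1$, the function $w$ and a linear form independent of $l$ are
local coordinates in which both $\mu_3$ and $\sigma$ act linearly.
So the family is a product there.

The fixed curve $z=0$ has genus $2$ when $p=5$, so the type is $(5,2,1)$.
It has genus $4$ when $p=3$. In this case $r\geq3$, because the two curves over the
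$A_2$-point are invariant. So the type is $(3,4,1)$.
\end{example}

\begin{example}[type $(3,4,3)$]\label{ex2}
Fix a smooth plane quartic $f=0$, and let a line $l=0$ vary in a general pencil.
Consider the quartic surfaces
\begin{equation*}
f(x,y,z)+l(x,y,z)w^3=0, \qquad \sigma\colon w\mapsto e^{2\pi i/3}w.
\end{equation*}
They are smooth along the fixed locus, which consists of the genus $3$ curve $w=0$ and
the point $(0:0:0:1)$. The singular points lie over the points where the line meets the
quartic with multiplicity $k\geq2$. Taking $l=z$ and writing $f=zf_1+f_0(x,y)$, we
have the equation $z(f_1+w^3)+f_0=0$, which shows that they are of type $A_{k-1}$.
\end{example}

\begin{example}[type $(6,6,1)$]\label{ex3}
Fix a general canonical curve $C=\{Q_0=Q_1=Q_2=0\}$ of genus $5$ in $\proj^4$.
The singular quadrics of the net form a smooth plane quintic.
For $c$ on a general line of $\proj^2$, consider the surface
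\begin{equation*}
Q_j(x)=c_jw^2 \quad (j=0,1,2), \qquad \sigma\colon w\mapsto-w,
\end{equation*}
in $\proj^5$. It is the double cover, branched along $C$, of the base locus $Y_c$ of
the pencil $c^{\perp}$. The surface $Y_c$ is smooth along its ample Cartier divisor
$C$, so it has isolated singularities. It is not a cone, for otherwise the pencil would
be a component of the quintic. Hence $Y_c$ is a quartic del Pezzo surface with rational
double points away from $C$. It is singular exactly when the pencil is tangent to the
quintic. The fixed locus is $C$, so $r=a=6$.
\end{example}

\begin{example}[types $(6,4,0)$, $(6,4,1)$ and $(6,2,0)$]\label{ex4}
We take a surface $Y$, a fixed smooth curve $D=\{f=0\}$ and a smooth rational curve
$L=\{l=0\}$ varying in a pencil, as follows.
\begin{itemize}
\item $Y=\proj^2$, $D$ is a quintic, and $L$ is a line in a general pencil.
\item $Y=\proj^1\times\proj^1$, $D$ has bidegree $(3,4)$, and $L$ has bidegree $(1,0)$.
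\item $Y=\mathbb{F}_3$, $L$ is a fiber, and $D$ is the disjoint union of the negative
section $\Sigma$ and a smooth member of $|3\Sigma+9L|$.
\end{itemize}
In each case $D+L\sim-2K_Y$. Consider the surface
\begin{equation*}
fv^2=lw^2, \qquad \sigma\colon w\mapsto-w,
\end{equation*}
in the $\proj^1$-bundle over $Y$ whose fiber coordinate $w/v$ takes values in
$-K_Y-L$. Its canonical class is trivial by adjunction.
It is smooth along the fixed locus, which consists of $\{w=0\}\simeq D$ and
$\{v=0\}\simeq L$. As in Example \ref{ex2}, its singular points are of type $A_{k-1}$
and lie over the points where $L$ meets $D$ with multiplicity $k\geq2$.
Such points exist for some but not all $L$.
The minimal resolution contains a rational curve, so it is a $K3$ surface.

The fixed locus gives $(r,a)=(6,4)$ in the first two cases and $(6,2)$ in the third.
Modulo $2$, its class is the pullback of $-K_Y-L$. This vanishes for $\proj^2$.
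For $\proj^1\times\proj^1$ it is congruent to the pullback of $L$, which is the fiber
class of an elliptic fibration and hence primitive.
So $\delta=0$ in the first case and $\delta=1$ in the second.
\end{example}

\subsection{Moving fixed curves}

For the three remaining types, Lemma \ref{lem:kappa} shows that the fixed curve must
move. We use the following standard fact (cf.~\cite{H-M}).
If $g\geq3$ and $Z$ is a closed subset of codimension at least $2$ of the moduli space
$M_g$ of curves, then $M_g-Z$ contains a complete curve.
Indeed, the boundary of the Satake compactification also has codimension at least $2$,
so we can cut by general hyperplanes.
A finite cover of this curve carries a family of curves $C\to B$.

\begin{example}[type $(3,2,2)$]\label{ex5}
The hyperelliptic locus has codimension $2$ in $M_4$, so we can take $C\to B$ of genus
$4$ with non-hyperelliptic fibers. Locally over $B$, the canonical model is given by a
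quadric $f_2$ of rank at least $3$ and a cubic $f_3$. It does not pass through the
vertex of the quadric. Following Kond\=o \cite{Ko}, consider the surfaces
$\{f_2=0, \; w^3=f_3\}$ in $\proj^4$.
They are smooth or have three nodes forming a free orbit, and the fixed locus is $C$.
Hence Lemma \ref{lem:resolution} applies.
\end{example}

Together with Proposition \ref{prop:quasi-affine} and Examples \ref{ex1} and \ref{ex2},
this proves Theorem \ref{thm:odd}. For the last two types we use plane sextics.

\begin{proposition}\label{prop:sextic}
Let $C\to B$ be a non-isotrivial smooth family of curves of genus $g=6$ or $7$ over a
smooth projective curve. Assume that every fiber has a line bundle of degree $6$ with
$h^0\geq3$, and that no fiber is hyperelliptic, trigonal, bielliptic or a smooth plane
quintic. Then $\N_{11-g,11-g,1}$ contains a complete curve.
\end{proposition}

\begin{proof}
These line bundles form a closed subset of the relative Picard scheme which surjects
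onto $B$. So after a finite base change we can choose them in a family.
On each fiber we have $h^0=3$ by Clifford's theorem.
There is no base point, since the fiber is neither hyperelliptic nor a plane quintic.
The map to $\proj^2$ cannot be a double cover of a cubic or a triple cover of a conic,
so it is birational onto a sextic. The sextic has only double points, since the
projection from a point of higher multiplicity would have degree at most $3$.
Thus, locally over $B$, we have a finite morphism $\nu\colon C\to\proj^2\times B$ which
on each fiber is the normalization of such a sextic.

Let $W$ and $Z$ be the subschemes defined by the zeroth and the first Fitting ideals
of $\nu_{\ast}\OO_C$. Their formation commutes with base change.
At a double point $y^2=x^n$, with $k=[n/2]$, the normalization is generated by $1$ and
$y/x^k$, with relation matrix
\begin{equation*}
\begin{pmatrix} y & -x^k \\ -x^{n-k} & y \end{pmatrix}.
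\end{equation*}
So the fiber $W_b$ is the sextic, and $Z_b$ has the ideal $(y,x^k)$ at this point.
The total length of $Z_b$ is $10-g$ for every $b$. Hence $Z$ is flat over $B$ and is
locally defined by a regular sequence of length $2$.
The blow-up $Y$ of $\proj^2\times B$ along $Z$ is therefore flat over $B$, and $Y_b$ is
the blow-up of $\proj^2$ along $Z_b$. The exceptional divisor $E$ is flat over $B$.

Let $G$ be the pullback of $W$ minus $2E$. We describe its restriction $G_b$ to $Y_b$.
The chart $y=x^ks$ is smooth, and $G_b$ is the smooth curve $s^2=x^{n-2k}$ there.
The chart $x^k=yt$ has an $A_{k-1}$-point at the origin, and $G_b$ is the curve
$1=t^2x^{n-2k}$, which misses the origin.
Thus $G_b$ is a copy of $C_b$ in the smooth locus of $Y_b$.
The Cartier divisor $G$ on the normal variety $Y$ has no vertical component and is
effective on every fiber, so it is effective.
Locally over $B$ we have $G\sim2(3H-E)=-2K_{Y/B}$, where $H$ is the class of a line.

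The double cover of $Y$ branched along $G$ is now a family of $K3$ surfaces with
rational double points, smooth along its fixed locus $C$. A connected fixed locus of
genus $g$ means $r=a=11-g$, and then $\delta=1$ by Nikulin's list.
We conclude by Lemma \ref{lem:resolution}.
\end{proof}

\begin{example}[type $(5,5,1)$]\label{ex6}
Every curve of genus $6$ has a line bundle of degree $6$ with $h^0\geq3$, because the
Brill--Noether number is $0$. The hyperelliptic, trigonal, bielliptic and plane quintic
loci have dimension $11$, $13$, $10$ and $12$, while $\dim M_6=15$.
So there is a family as in Proposition \ref{prop:sextic}.
\end{example}

\begin{example}[type $(4,4,1)$]\label{ex7}
The hyperelliptic and bielliptic loci in $M_4$ have codimension $2$ and $3$.
Take a non-isotrivial family $C'\to B$ of genus $4$ avoiding them.
After a finite base change, it has a fiberwise connected \'etale double cover
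$C\to C'$, of genus $7$.
Bertram \cite{Be} proved that such a cover of a curve of genus $g'$ has a line bundle
whose norm is the canonical bundle and which satisfies $h^0\geq j+1$, whenever
$g'-1\geq j(j+1)/2$. With $(g',j)=(4,2)$, this gives a line bundle of degree $6$ with
$h^0\geq3$ on every $C_b$.

The curve $C_b$ is not hyperelliptic, because $C'_b$ is not.
If it were trigonal, the pencil would be unique. The covering involution would preserve
a member of it, and would have a fixed point since the degree is odd.
If it were bielliptic, the bielliptic involution would be unique by the
Castelnuovo--Severi inequality. It would then descend to an involution of $C'_b$ with
quotient of genus at most $1$, which we have excluded.
So Proposition \ref{prop:sextic} applies.
\end{example}

Examples \ref{ex3}, \ref{ex4}, \ref{ex6} and \ref{ex7} prove
Theorem \ref{thm:involution}.


\end{document}
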